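\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\Msun}{M_\odot}
\newcommand{\sx}{\sigma_{\chi n}}

\begin{document}

\title{Helium White Dwarfs and Hot Subdwarfs as Macroscopic Dark Matter Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that macroscopic dark matter (DM) able to ignite the core of a red giant would also convert helium white dwarfs into hot subdwarfs. A helium white dwarf is exposed for billions of years, and the star it would become is bright, long-lived and rare. Adopting the ignition criterion of Dessert and Johnson, we derive a closed-form lower bound on the conversion rate, including drag, and compare the resulting population with the density of hot subdwarfs measured with \emph{Gaia}. We exclude a region that extends to masses $m_\chi\simeq6\times10^{21}$~g and geometric cross sections $\sx\simeq2\times10^{8}$~cm$^2$, using only the local DM density. The mass reach is 60 times that of the red-giant limit and 10 times that of the latest carbon-oxygen white dwarf limit. Counting only faint subdwarfs extends it to $3\times10^{22}$~g. Like the red-giant limit, these results assume that a local runaway spreads through the core, and they neglect hydrodynamic mixing of the heated track.
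\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dark matter (DM) may consist of composite objects of macroscopic size, such as nuggets of ordinary or dark quarks~\cite{Witten,Bai,Jacobs}. When such an object is opaque to nuclei, its effect on matter is fixed by its mass $m_\chi$ and geometric cross section $\sx$. Microlensing constrains $m_\chi\gtrsim10^{23}$~g~\cite{Smyth}. For several decades below this mass the flux is so small that a useful detector must be as large and as old as a star.

Stars containing degenerate nuclear fuel are well suited to the task, since one impact can start a thermonuclear runaway. Graham \emph{et al.}~\cite{Graham} applied this idea to carbon-oxygen white dwarfs (WDs), using both their survival and the Type Ia supernova rate. Dessert and Johnson~\cite{DJ} showed that an impact can also trigger the helium flash (HF) in a star on the red-giant branch (RGB). From the luminosity function of M15 they excluded a region within $10^{17}\lesssim m_\chi/{\rm g}\lesssim10^{20}$ and $10^2\lesssim\sx/{\rm cm}^2\lesssim10^7$. Their stronger limit requires a DM halo around M15, which has not been detected. The recent compilation of Picker \emph{et al.}~\cite{Picker} retains the M15 limit and recomputes the WD limit, which then ends at $m_\chi\simeq5\times10^{20}$~g and $\sx\simeq1.5\times10^6$~cm$^2$.

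In this work we apply the mechanism of Ref.~\cite{DJ} to red-giant cores that have lost their envelopes. A companion can strip an RGB star before the HF, leaving a helium white dwarf (He WD)~\cite{Marsh}. Left alone, this remnant cools without ever burning its helium. If it is ignited and its mass exceeds about $0.33\,\Msun$, it can settle into stable helium burning as a hot subdwarf~\cite{Heber}.

Two things are gained. First, a He WD is exposed for several Gyr, whereas the whole RGB phase lasts $0.6$~Gyr. Second, hot subdwarfs are over a hundred times rarer than He WDs, so a small number of conversions would be noticed. Searching for the products of ignition follows the logic of the supernova-rate limit~\cite{Graham}, and Ref.~\cite{DJ} suggested looking for underluminous horizontal-branch stars. To our knowledge, He WDs and hot subdwarfs have not been used in this way before.

Section~\ref{sec:theory} states the ignition criterion and reduces it to a condition on $\sx$. Section~\ref{sec:star} describes the stellar model, and Sec.~\ref{sec:rate} bounds the ignition rate. We obtain the limits in Sec.~\ref{sec:data} and examine their assumptions in Sec.~\ref{sec:discussion}. All calculations are analytic.

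\section{Inducing the HF in Helium White Dwarfs}
\label{sec:theory}

We begin with the heating model of Ref.~\cite{DJ}. DM moving at speed $v$ through helium of density $\rho$ loses energy at the rate
\begin{equation}
\frac{dE}{dx}=\sx\rho v^2 .
\label{eq:drag}
\end{equation}
This energy is left in a cylinder of radius $R_\chi=\sqrt{\sx/\pi}$. At distance $b$ from the axis, the deposit per unit mass is
\begin{equation}
e(b)=3v^2\left(1-b/R_\chi\right).
\label{eq:profile}
\end{equation}
For $T\le10^9$~K, the specific heat of the ions, electrons and photons in that model obeys
\begin{equation}
\frac{3k_B}{2m_{\rm He}}+\frac{4aT^3}{\rho}\le c_v\le\frac{9k_B}{2m_{\rm He}}+\frac{4aT^3}{\rho},
\label{eq:cv}
\end{equation}
where $a$ is the radiation constant and $k_B/m_{\rm He}=2.08\times10^7$~erg\,g$^{-1}$K$^{-1}$. Numerical formulas below are in cgs units.

The triple-alpha process in pure helium releases energy per unit mass at the rate~\cite{KWW}\footnote{This is the standard normalization. The prefactor printed in the arXiv version of Ref.~\cite{DJ} is smaller by $10^{16}$, which we take to be a misprint.}
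\begin{equation}
\dot S=5.1\times10^8\rho^2F(T),\qquad F=T_9^{-3}e^{-4.4/T_9},
\label{eq:S}
\end{equation}
with $T_9=T/10^9$~K. We omit screening, which would raise the rate. The ignition parameter compares the heating of the track with the conductive loss through its edge:
\begin{equation}
\zeta=\frac{2\pi\int_0^{R_\chi}\rho\dot S\,b\,db}{2\pi R_\chi\,k\,|dT/db|_{b=R_\chi}},
\label{eq:zeta}
\end{equation}
where $k$ is the thermal conductivity.

Our limits rest on two physical assumptions.
\begin{enumerate}
\item[(i)] An impact with $\zeta>1$ in the degenerate helium sets off the HF.
\item[(ii)] The HF leaves a star that burns helium stably.
\end{enumerate}
Reference~\cite{DJ} makes both assumptions for RGB cores of similar mass and density. A He WD is colder than those cores, but in either case the initial temperature is far below that of the track. The route from a flash on the WD cooling sequence to a hot subdwarf is also familiar from models of late hot flashers~\cite{Castellani,Brown}.

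We now obtain a sufficient condition for $\zeta>1$. Suppose that
\begin{equation}
v^2\ge v_0^2\equiv6\times10^{16}\ {\rm cm^2\,s^{-2}} .
\end{equation}
Then $e\ge9\times10^{16}$~erg\,g$^{-1}$ for $b\le R_\chi/2$. By Eq.~\eqref{eq:cv}, this quarter of the cross section is heated above any $T_h\le10^9$~K that satisfies
\begin{equation}
9.35\times10^7\,T_h+aT_h^4/\rho\le9\times10^{16}.
\label{eq:Th}
\end{equation}
We will use $T_h=6.5\times10^8$~K and $8\times10^8$~K, for which $F=4.18\times10^{-3}$ and $7.98\times10^{-3}$.

The temperature on the axis is limited by $aT^4\le3\rho v^2$, which gives $T_9\le2.8$ in every case below. The function $F$ has a single maximum, and $F=9.5\times10^{-3}$ at $T_9=2.8$. Hence $F\ge F(T_h)$ throughout $b\le R_\chi/2$, and the numerator of Eq.~\eqref{eq:zeta} is at least
\begin{equation}
\tfrac14\sx\times5.1\times10^8\rho^3F(T_h).
\label{eq:num}
\end{equation}

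At the edge of the track, $|dT/db|=3v^2/(c_vR_\chi)$ and the temperature is that of the star. We show in Sec.~\ref{sec:star} that $k\le3\times10^{10}\rho$ there. The denominator of Eq.~\eqref{eq:zeta} is therefore
\begin{equation}
\frac{6\pi kv^2}{c_v}\le1.82\times10^4\,\rho v^2 .
\label{eq:den}
\end{equation}
Combining Eqs.~\eqref{eq:num} and~\eqref{eq:den}, ignition occurs whenever $v\ge v_0$ and
\begin{equation}
\sx>1.43\times10^{-4}\,\frac{v^2}{\rho^2F(T_h)} .
\label{eq:sigmin}
\end{equation}
In App.~\ref{app:losses} we repeat the calculation with a more demanding estimate of the losses.

\section{Models of He WDs and Their Descendants}
\label{sec:star}

\begin{table}[t]
\caption{The benchmark He WD at the depths $\xi=i$. The last row satisfies Eq.~\eqref{eq:Th}.}
\label{tab:star}
\begin{ruledtabular}
\begin{tabular}{lccc}
Depth $i$ & 1 & 2 & 3\\ \hline
$\theta$ & 0.8452 & 0.4959 & 0.1589\\
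Enclosed mass fraction & 0.11 & 0.55 & 0.94\\
$r_i$ [$10^8$ cm] & 2.96 & 5.91 & 8.87\\
$\rho_i$ [$10^5$ g\,cm$^{-3}$] & 7.02 & 3.15 & 0.572\\
$v_{e,i}^2$ [$10^{16}$ cm$^2$s$^{-2}$] & 21.0 & 16.4 & 11.9\\
$y_i$ [$10^{12}$ g\,cm$^{-2}$] & 210 & 55 & 4.6\\
$T_h$ [$10^8$ K] & 8 & 8 & 6.5
\end{tabular}
\end{ruledtabular}
\end{table}

We consider He WDs of $0.35$--$0.45\,\Msun$ and represent them by a benchmark star with $M=0.40\,\Msun$. Its zero-temperature radius is $R=1.08\times10^9$~cm~\cite{Chandra}. The electrons are at most mildly relativistic, so we describe the interior by the $n=3/2$ polytrope with this mass and radius. In terms of the Lane--Emden function $\theta(\xi)$, with $\xi=3.654\,r/R$, the density and escape speed are
\begin{align}
\rho&=\rho_c\,\theta^{3/2},\qquad\rho_c=9.03\times10^5\ {\rm g\,cm^{-3}},\\
v_e^2&=\frac{2GM}{R}\left(1+1.346\,\theta\right),
\end{align}
where $GM/R=4.92\times10^{16}$~cm$^2$s$^{-2}$.

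We test for ignition only at the three depths $\xi=1,2,3$ of Table~\ref{tab:star}. Ignition elsewhere can only add to the rate. The column density above depth $i$ is
\begin{equation}
y_i=\int_{r_i}^\infty\rho\,dr=2.67\times10^{14}\int_i^{3.654}\theta^{3/2}d\xi+y_{\rm H}.
\end{equation}
Simpson's rule, with $\theta(1.5)=0.681$ and $\theta(2.5)=0.316$, gives $0.562$ for the interval $[1,2]$ and $0.187$ for $[2,3]$. For $\xi>3$ the function $\theta$ is convex and lies below its chord, so the remainder is at most $0.0166$. We allow for a hydrogen envelope of $10^{-3}\,\Msun$, which contributes $y_{\rm H}=1.4\times10^{11}$~g\,cm$^{-2}$, and round $y_i$ upward.

Heat in the undisturbed star is carried mainly by degenerate electrons, with conductivity~\cite{YU}
\begin{equation}
k_e=\frac{\pi^2k_B^2Tn_e}{3m_*\nu},\qquad\nu=\frac{4Zq_e^4m_*\Lambda}{3\pi\hbar^3}.
\end{equation}
Here $q_e$ is the electron charge, $Z=2$, $m_*\ge m_e$, and the Coulomb logarithm is $\Lambda\ge0.5$. Thus $k_e\le1.2\times10^3\rho T$.

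We count impacts only after a cooling time $t_0=0.5$~Gyr, and from then on we take $T\le2\times10^7$~K, as appropriate for cooling He WDs~\cite{Althaus}. This gives $k_e\le2.4\times10^{10}\rho$. Radiation adds less than $4\times10^9\rho$ at the densities of Table~\ref{tab:star}, even for an opacity as low as $0.2$~cm$^2$g$^{-1}$. The sum satisfies the bound used in Eq.~\eqref{eq:den}.

The HF consumes little fuel. The binding energy per unit mass is $3GM/7R=2.1\times10^{16}$~erg\,g$^{-1}$, less than $4\%$ of the $5.9\times10^{17}$~erg\,g$^{-1}$ released by burning helium to carbon. The ignited star therefore starts near the beginning of the helium main sequence. Its lifetime there is~\cite{Hurley}
\begin{equation}
t_{\rm He}=\frac{0.4129+18.81M^4+1.853M^6}{M^{6.5}}\ {\rm Myr},
\label{eq:tHe}
\end{equation}
with $M$ in solar masses. This gives $0.64$, $0.35$ and $0.22$~Gyr for $M=0.35$, $0.40$ and $0.45$.

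The ignition rate found below scales approximately as $MR\propto M^{2/3}$. Its product with $t_{\rm He}$, averaged uniformly over our mass range, is about $6\%$ above the benchmark value, so one benchmark star suffices.

\section{The DM-Induced Conversion Rate}
\label{sec:rate}

Following Ref.~\cite{DJ}, we label trajectories by their initial angular momentum per unit mass, $\ell_0$. That work finds the largest igniting value by numerical integration. We bound it analytically instead. Define $s=\sx/m_\chi$ and
\begin{equation}
\ell_i=r_iv_{e,i},\qquad s_i=\frac{1}{2y_i}\ln\frac{v_{e,i}^2}{v_0^2}.
\label{eq:defs}
\end{equation}
We prove in App.~\ref{app:rate} that, for $0<s<s_i$, every trajectory with
\begin{equation}
\ell_0^2\le\ell_i^2\left(1-s^2/s_i^2\right)
\label{eq:lmax}
\end{equation}
reaches depth $i$ with $v\ge v_0$. This holds for any speed $w$ at infinity.

Drag can only slow the DM, and bound halo DM has $w\lesssim10^3$~km\,s$^{-1}$, so $v^2\le v_{e,i}^2+10^{16}$~cm$^2$s$^{-2}$. Inserting this upper value in Eq.~\eqref{eq:sigmin} gives the threshold $\sigma_i$ in Table~\ref{tab:limits}. For $\sx\ge\sigma_i$, all trajectories that satisfy Eq.~\eqref{eq:lmax} ignite the star.

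The impact parameter is $\ell_0/w$, so the ignition rate obeys
\begin{equation}
\Gamma\ge\frac{\pi\rho_{\rm DM}}{m_\chi}\left\langle\frac1w\right\rangle\ell_i^2\left(1-\frac{s^2}{s_i^2}\right).
\label{eq:Gamma}
\end{equation}
We take $\rho_{\rm DM}=0.4$~GeV\,cm$^{-3}$, near the lower $1\sigma$ value of Ref.~\cite{Evans}. The halo is Maxwellian with the one-dimensional dispersion $\sigma_v=167$~km\,s$^{-1}$ used in Ref.~\cite{DJ}.

The WD moves through the halo with the Galactic rotation speed of $233$~km\,s$^{-1}$. We add in quadrature $60$~km\,s$^{-1}$ of random motion and $180$~km\,s$^{-1}$ of binary orbital motion, and we omit gravitational focusing by the companion. The rms speed is then $300$~km\,s$^{-1}$, for which App.~\ref{app:rate} gives $\langle1/w\rangle\ge(323\ {\rm km\,s^{-1}})^{-1}$. Numerically,
\begin{equation}
\Gamma\ge\frac{0.219}{\rm Gyr}\,\frac{10^{20}\,{\rm g}}{m_\chi}\,\frac{\ell_i^2}{10^{34}\,{\rm cm^4s^{-2}}}\left(1-\frac{s^2}{s_i^2}\right).
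\label{eq:Gnum}
\end{equation}

\section{Constraints on Macroscopic DM}
\label{sec:data}

We first compute the density of converted stars. Let He WDs form at a constant rate $B$ per unit volume for a time $t_d$. Let $P(t)$ be the probability of ignition by age $t$, with $P=0$ for $t\le0$. It is nondecreasing and satisfies $P(t)\ge1-e^{-\Gamma(t-t_0)}$ for $t>t_0$.

A star is a subdwarf today if it ignited within the last $t_{\rm He}$. The density of such stars is
\begin{align}
n_\chi&=B\int_0^{t_d}\left[P(t)-P(t-t_{\rm He})\right]dt\nonumber\\
&=B\int_{t_d-t_{\rm He}}^{t_d}P(t)\,dt\nonumber\\
&\ge Bt_{\rm He}\left[1-e^{-\Gamma(t_d-t_{\rm He}-t_0)}\right].
\label{eq:n}
\end{align}
This expression includes the depletion of the parent population. The lower bound increases with $\Gamma$, so the constraint does not disappear at high rates.

Three measurements fix the remaining quantities.

\emph{The formation rate.} Liebert, Bergeron and Holberg~\cite{LBH} corrected the Palomar--Green sample of hot WDs for survey volume and cooling time. They found that the low-mass component, centered near $0.4\,\Msun$, forms at about $4\times10^{-14}$~pc$^{-3}$yr$^{-1}$. We keep half of this rate,
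\begin{equation}
B=2\times10^{-14}\ {\rm pc^{-3}\,yr^{-1}} .
\end{equation}
The factor of two is our allowance for stars that merge, have carbon-oxygen cores, or fall outside our mass range.

\emph{The accumulation time.} The local density of all WDs is $4.5\times10^{-3}$~pc$^{-3}$~\cite{Hollands}, and their formation rate is about $10^{-12}$~pc$^{-3}$yr$^{-1}$~\cite{LBH}. We use the ratio, $t_d=4.5$~Gyr. This is about half the age of the disk, and it accounts empirically for the formation history and for the larger scale height of old stars. With these values, our targets make up $2\%$ of local WDs.

\emph{The subdwarf density.} Dawson \emph{et al.}~\cite{Dawson1} identified 305 hot subdwarfs in a \emph{Gaia} sample limited to $500$~pc. After correcting for missing composite binaries, they find a midplane density of $6.15^{+1.16}_{-0.53}\times10^{-7}$~pc$^{-3}$. The one-sided $95\%$ upper limit is
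\begin{equation}
n_{\rm sd}=8.1\times10^{-7}\ {\rm pc^{-3}} .
\end{equation}
Our benchmark descendant has $L\simeq6\,L_\odot$ and $T_{\rm eff}\simeq3\times10^4$~K~\cite{Hurley}. It would have $V\simeq14$ at the edge of this volume, well above the \emph{Gaia} flux limit.

We subtract no background and require only that $n_\chi\le n_{\rm sd}$. Since $Bt_{\rm He}=7.0\times10^{-6}$~pc$^{-3}$ and $t_d-t_{\rm He}-t_0=3.65$~Gyr, Eq.~\eqref{eq:n} gives
\begin{equation}
\Gamma\le\frac{-\ln(1-0.116)}{3.65\ {\rm Gyr}}=0.034\ {\rm Gyr^{-1}} .
\label{eq:Glim}
\end{equation}
Comparing with Eq.~\eqref{eq:Gnum} yields our main result. The point $(m_\chi,\sx)$ is excluded as the whole of the DM if, for at least one depth $i$,
\begin{equation}
\boxed{\;\sigma_i\le\sx<s_i\,m_\chi\sqrt{1-m_\chi/m_i}\;}
\label{eq:region}
\end{equation}
with $m_\chi<m_i$ and the constants of Table~\ref{tab:limits}. For a DM fraction $f_{\rm DM}$, replace $m_i$ by $f_{\rm DM}m_i$.

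\begin{table}[t]
\caption{Constants defining the excluded region, Eq.~\eqref{eq:region}. The last row gives the stronger limit of App.~\ref{app:faint}.}
\label{tab:limits}
\begin{ruledtabular}
\begin{tabular}{lccc}
Depth $i$ & 1 & 2 & 3\\ \hline
$\ell_i^2$ [$10^{34}$ cm$^4$s$^{-2}$] & 1.84 & 5.73 & 9.38\\
$\sigma_i$ [cm$^2$] & $8\times10^3$ & $3.2\times10^4$ & $1.4\times10^6$\\
$s_i$ [$10^{-15}$ cm$^2$g$^{-1}$] & 2.9 & 9.1 & 74\\
$m_i$ [$10^{21}$ g] & 1.2 & 3.7 & 6.0\\
$m_i$, faint stars [$10^{21}$ g] & 6.2 & 19 & 32
\end{tabular}
\end{ruledtabular}
\end{table}

The lower edge of each region is set by conduction, the upper edge by drag, and the high-mass edge by the flux. The largest excluded mass is $6\times10^{21}$~g. The largest excluded cross section is $2s_3m_3/(3\sqrt3)=1.7\times10^8$~cm$^2$, reached at $m_\chi=2m_3/3$.

DM of nuclear density, $2\times10^{14}$~g\,cm$^{-3}$, has $\sx=3.5\times10^4\,(m_\chi/10^{21}\,{\rm g})^{2/3}$~cm$^2$. Depths 1 and 2 together exclude it for
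\begin{equation}
1.1\times10^{20}\ {\rm g}\lesssim m_\chi\lesssim3.7\times10^{21}\ {\rm g}.
\end{equation}

Table~\ref{tab:compare} compares these results with earlier limits. Rescaled to our DM density, the WD limit of Ref.~\cite{Picker} would end at $6.3\times10^{20}$~g, so our gain in mass is a factor of ten. The earlier limits remain the relevant ones for $\sx<\sigma_1$.

\begin{table}[t]
\caption{Largest excluded mass and cross section. The two values in a row need not be attained at the same point.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcc}
Probe & $m_\chi$ [g] & $\sx$ [cm$^2$]\\ \hline
RGB stars in M15~\cite{DJ} & $\sim10^{20}$ & $\sim10^7$\\
Carbon-oxygen WDs~\cite{Picker} & $4.7\times10^{20}$ & $1.5\times10^6$\\
All hot subdwarfs & $6\times10^{21}$ & $1.7\times10^8$\\
Faint hot subdwarfs & $3\times10^{22}$ & $9\times10^8$
\end{tabular}
\end{ruledtabular}
\end{table}

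Other carbon-ignition analyses use the supernova rate, WD catalogs or different attenuation conditions~\cite{Graham,Sidhu,Raj,Multi}, and their regions may overlap ours. They disagree on the attenuation by orders of magnitude~\cite{Raj}, so we compare with the most recent reanalysis.

The $95\%$ confidence level refers to the subdwarf density, with the other inputs held fixed. The least certain of these is $B$, to which the mass reach is roughly proportional. Reducing $B$ by a further factor of three gives $\Gamma\le0.12$~Gyr$^{-1}$ and $m_3=1.8\times10^{21}$~g, which still exceeds both earlier limits in Table~\ref{tab:compare}.

\section{Discussion}
\label{sec:discussion}

We have shown that the scarcity of hot subdwarfs limits the rate at which DM ignites degenerate helium. Under the assumptions behind the red-giant constraint, this extends its mass reach by a factor of 60 without requiring any enhancement of the DM density.

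The main theoretical uncertainty is assumption (i). The heating model deposits energy at fixed density and includes only diffusive losses. A real track expands, rises and mixes with its surroundings, and the DM is only mildly supersonic. Hydrodynamic instabilities of the wake are known to weaken ignition by primordial black holes~\cite{Montero}. We have not shown that the burning survives these effects. If it does not, both our limit and the red-giant limit would be weakened or lost.

The spread of burning is least secure at depth 3, which lies beneath only $6\%$ of the stellar mass. Discarding that depth leaves a reach of $3.7\times10^{21}$~g and $1.3\times10^7$~cm$^2$. If assumption (ii) fails and the WD is disrupted, the subdwarf count does not apply, and the signal would be a population of thermonuclear transients. We also assume, as do Refs.~\cite{DJ,Picker}, that the DM scatters elastically and stays intact.

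The limit is set by background, since we have allowed every observed subdwarf to be a product of DM. Most have masses near $0.47\,\Msun$~\cite{Heber}, whereas converted He WDs would be lighter and fainter. Appendix~\ref{app:faint} makes a first use of this difference and comes within a factor of about three of the microlensing limit. A joint analysis of masses and companions in volume-limited samples of both populations could close the remaining gap.

\appendix

\section{Faint Subdwarfs}
\label{app:faint}

A converted He WD spends most of its helium-burning life fainter than a newly formed $0.45\,\Msun$ helium star. The fits of Ref.~\cite{Hurley} give zero-age luminosities of $6.2\,L_\odot$ at $0.40\,\Msun$ and $11.2\,L_\odot$ at $0.45\,\Msun$. For the benchmark star they also give
\begin{equation}
L=6.2\,L_\odot\left(1+0.45\tau+0.82\tau^2\right),
\end{equation}
where $\tau$ is the elapsed fraction of $t_{\rm He}$. The star stays below $11.2\,L_\odot$ until $\tau=0.75$, that is, for $t_f=0.26$~Gyr.

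Let $f$ be the fraction of local subdwarfs that are this faint. Equation~\eqref{eq:n} holds for these stars with $t_{\rm He}$ replaced by $t_f$. Keeping the shorter exposure of $3.65$~Gyr, we find
\begin{equation}
\Gamma\le-\frac{1}{3.65\ {\rm Gyr}}\ln\left(1-\frac{fn_{\rm sd}}{Bt_f}\right).
\end{equation}

The spectroscopic analysis of the $500$~pc sample places about $10\%$ of its stars below the $0.45\,\Msun$ zero-age sequence~\cite{Dawson2}. We adopt $f=0.15$ to allow for counting errors. Then $fn_{\rm sd}/(Bt_f)=0.0234$ and $\Gamma\le0.0065$~Gyr$^{-1}$. This gives the last row of Table~\ref{tab:limits}, with
\begin{equation}
m_3\simeq3.2\times10^{22}\,(0.15/f)\ {\rm g}.
\end{equation}
We keep this limit separate from our fiducial one because it depends on luminosity tracks and on an approximate fraction that we have not rederived.

\section{Radiative Losses from the Track}
\label{app:losses}

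Equation~\eqref{eq:zeta} evaluates the loss at the cold edge of the track. Photons carry heat much faster in the hot interior. As a stricter test, we require that heating exceed losses for the inner cylinder on whose surface $T=10^9$~K. We work at depth 2, where $6\times10^{16}\le v^2\le1.74\times10^{17}$ on the trajectories we count.

By Eq.~\eqref{eq:cv}, reaching $10^9$~K takes less than $1.2\times10^{17}$~erg\,g$^{-1}$. The inner cylinder therefore has radius $uR_\chi$, with
\begin{equation}
u\ge1-4\times10^{16}/v^2\ge1/3 .
\end{equation}
Inside it $1\le T_9\le2.2$, so $F\ge0.0122$. The heating per unit length is at least $1.95\times10^{23}u^2\sx$.

On its surface the electron-scattering opacity, including relativistic and degeneracy corrections, is $\kappa_R\ge0.06$~cm$^2$g$^{-1}$~\cite{Paczynski}. The radiative conductivity is $4acT^3/(3\kappa_R\rho)\le1.6\times10^{19}$. Electron conduction adds a few percent, so we take $k\le1.7\times10^{19}$. Equation~\eqref{eq:cv} gives $c_v\ge1.27\times10^8$. The loss per unit length is then
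\begin{equation}
6\pi ukv^2/c_v\le2.53\times10^{12}\,uv^2 .
\end{equation}

Heating wins if $\sx>1.3\times10^{-11}v^2/u$. We have $v^2/u\le v^4/(v^2-4\times10^{16})$. The right side is convex in $v^2$, and its larger endpoint value is $2.26\times10^{17}$. Thus $\sx\ge3\times10^6$~cm$^2$ suffices.

The stricter test raises $\sigma_2$ by a factor of about 100 and leaves $s_2$ and $m_2$ unchanged. Equation~\eqref{eq:region} still excludes a region that extends from $m_\chi\simeq3.5\times10^{20}$~g to $3.7\times10^{21}$~g. The mass reach is therefore insensitive to this treatment of diffusion, although the constraint on DM of nuclear density does depend on it.

\section{Analytic Bound on the Ignition Rate}
\label{app:rate}

Here we prove Eq.~\eqref{eq:lmax} for any static spherical star. With the drag of Eq.~\eqref{eq:drag}, the equation of motion is
\begin{equation}
\dot{\bm v}=\tfrac12\nabla v_e^2-s\rho v\,{\bm v}.
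\end{equation}
Let $x$ be the path length and $X=\int\rho\,dx$ the column traversed. Gravity exerts no torque, so the angular momentum per unit mass is
\begin{equation}
\ell=\ell_0e^{-sX}.
\label{eq:ell}
\end{equation}
The speed obeys $dv^2/dx=dv_e^2/dx-2s\rho v^2$, or
\begin{equation}
\frac{d}{dx}\left(v^2e^{2sX}\right)=e^{2sX}\frac{dv_e^2}{dx}.
\end{equation}
While the DM moves inward, $dv_e^2/dx\ge0$, so the right side is at least $dv_e^2/dx$. Integrating from infinity gives
\begin{equation}
v^2e^{2sX}\ge w^2+v_e^2(r)\ge v_e^2(r).
\label{eq:vlow}
\end{equation}

Let $\alpha$ be the angle between the velocity and the inward radial direction. The drag factors in Eqs.~\eqref{eq:ell} and~\eqref{eq:vlow} cancel in
\begin{equation}
\sin\alpha=\frac{\ell}{rv}\le\frac{\ell_0}{rv_e(r)} .
\end{equation}
The product $rv_e$ increases with $r$. Indeed, if $M_r$ is the enclosed mass, then $v_e^2\ge2GM_r/r$ and
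\begin{equation}
\frac{d(r^2v_e^2)}{dr}=2rv_e^2-2GM_r\ge2GM_r>0 .
\end{equation}
For $\ell_0<\ell_i$ it follows that $\sin\alpha\le\ell_0/\ell_i<1$ at all $r\ge r_i$. The trajectory has no turning point outside $r_i$, and
\begin{equation}
X=\int\frac{\rho\,|dr|}{\cos\alpha}\le\frac{y_i}{\sqrt{1-\ell_0^2/\ell_i^2}} .
\end{equation}
Since $X$ is bounded, Eq.~\eqref{eq:vlow} shows that the DM cannot stall. It arrives at $r_i$ with
\begin{equation}
v^2\ge v_{e,i}^2\exp\left(-\frac{2sy_i}{\sqrt{1-\ell_0^2/\ell_i^2}}\right).
\end{equation}
By Eq.~\eqref{eq:defs}, the right side is at least $v_0^2$ when $\sqrt{1-\ell_0^2/\ell_i^2}\ge s/s_i$. This is Eq.~\eqref{eq:lmax}.

It remains to average $1/w$. For a star moving at speed $U$ through a Maxwellian halo,
\begin{equation}
\left\langle\frac1w\right\rangle=\frac{{\rm erf}\!\left(U/\sqrt2\sigma_v\right)}{U}
=\sqrt{\frac2\pi}\int_0^1\frac{dz}{\sigma_v}\,e^{-z^2U^2/2\sigma_v^2}.
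\end{equation}
We neglect the percent-level effect of the Galactic escape speed. The last form is a convex, decreasing function of $U^2$. By Jensen's inequality, its average over stellar motions is at least its value at the rms speed. For $300$~km\,s$^{-1}$ this value is $0.928/(300\ {\rm km\,s^{-1}})$, as used in Eq.~\eqref{eq:Gnum}.

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, Phys. Rev. D \textbf{30}, 272 (1984).
\bibitem{Bai} Y.~Bai, A.~J.~Long and S.~Lu, Phys. Rev. D \textbf{99}, 055047 (2019).
\bibitem{Jacobs} D.~M.~Jacobs, G.~D.~Starkman and B.~W.~Lynn, Mon. Not. R. Astron. Soc. \textbf{450}, 3418 (2015).
\bibitem{Smyth} N.~Smyth \emph{et al.}, arXiv:1910.01285.
\bibitem{Graham} P.~W.~Graham, R.~Janish, V.~Narayan, S.~Rajendran and P.~Riggins, arXiv:1805.07381.
\bibitem{DJ} C.~Dessert and Z.~Johnson, arXiv:2112.06949.
\bibitem{Picker} Z.~S.~C.~Picker, A.~Buchanan, M.~Diamond and J.~Bramante, arXiv:2609.05626, Sec.~II\,B.
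\bibitem{Marsh} T.~R.~Marsh, V.~S.~Dhillon and S.~R.~Duck, Mon. Not. R. Astron. Soc. \textbf{275}, 828 (1995).
\bibitem{Heber} U.~Heber, Publ. Astron. Soc. Pac. \textbf{128}, 082001 (2016).
\bibitem{KWW} R.~Kippenhahn, A.~Weigert and A.~Weiss, \emph{Stellar Structure and Evolution}, 2nd ed. (Springer, 2012), Ch.~18.
\bibitem{Castellani} M.~Castellani and V.~Castellani, Astrophys. J. \textbf{407}, 649 (1993).
\bibitem{Brown} T.~M.~Brown \emph{et al.}, Astrophys. J. \textbf{562}, 368 (2001).
\bibitem{Chandra} S.~Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure} (University of Chicago Press, 1939).
\bibitem{YU} D.~G.~Yakovlev and V.~A.~Urpin, Sov. Astron. \textbf{24}, 303 (1980).
\bibitem{Althaus} L.~G.~Althaus and O.~G.~Benvenuto, Astrophys. J. \textbf{477}, 313 (1997).
\bibitem{Hurley} J.~R.~Hurley, O.~R.~Pols and C.~A.~Tout, Mon. Not. R. Astron. Soc. \textbf{315}, 543 (2000), Sec.~6.1.
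\bibitem{Evans} N.~W.~Evans, C.~A.~J.~O'Hare and C.~McCabe, Phys. Rev. D \textbf{99}, 023012 (2019).
\bibitem{LBH} J.~Liebert, P.~Bergeron and J.~B.~Holberg, Astrophys. J. Suppl. \textbf{156}, 47 (2005).
\bibitem{Hollands} M.~A.~Hollands \emph{et al.}, Mon. Not. R. Astron. Soc. \textbf{480}, 3942 (2018).
\bibitem{Dawson1} H.~Dawson \emph{et al.}, Astron. Astrophys. \textbf{686}, A25 (2024).
\bibitem{Sidhu} J.~Singh Sidhu and G.~D.~Starkman, arXiv:1912.04053.
\bibitem{Raj} N.~Raj, arXiv:2306.14981.
\bibitem{Multi} \emph{Multimessenger search strategy for composite dark matter with white dwarf data and gravitational wave detectors}, arXiv:2511.23263.
\bibitem{Montero} P.~Montero-Camacho \emph{et al.}, arXiv:1906.05950.
\bibitem{Dawson2} H.~Dawson \emph{et al.}, \emph{A 500 pc volume-limited sample of hot subluminous stars. II. Atmospheric parameters, mass distribution, and kinematics} (2026).
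\bibitem{Paczynski} B.~Paczy\'nski, Astrophys. J. \textbf{267}, 315 (1983).
\end{thebibliography}

\end{document}
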